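\documentclass[aps,12pt,tightenlines]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\poly}{\operatorname{poly}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{Cube-root cost and PSPACE-completeness for a two-level system in a long, strong pulse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cost of propagating a two-level system, without the rotating-wave approximation, through a pulse of $N$ cycles whose Rabi frequency is $x$ times the carrier frequency. We give an iterative method that computes the propagator with a guaranteed error in $\min\{N,\,1+x,\,[N(1+x)]^{1/3}\}$ bit operations, times a polynomial in the length of the input and the number of digits required. The cost is thus at most about the cube root of the pulse area. For $x\sim N$ it is $N^{2/3}$, fewer steps than there are cycles. The bound is uniform in the level separation and needs no adiabaticity or nonresonance condition. We also prove that a cost polylogarithmic in both $N$ and $x$ is impossible unless $\mathrm{P}=\mathrm{PSPACE}$: for polynomial envelopes, deciding whether the final inversion is above $0.9$ or below $-0.9$ is PSPACE-complete.
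\end{abstract}

\maketitle

\section{Introduction}

A two-level system in a linearly polarized field is the basic model of strong-field optics and of driven qubits. Its response to a pulse depends mainly on three numbers: the number of cycles $N$, the strength $x=\Omega_R/\omega$ and the level separation $y=\omega_{21}/\omega$. Parzy\'nski, Sobczak and Pluci\'nska \cite{psp} treated all values of these by cutting each halfcycle into $K$ slices, solving a Riccati equation with a frozen field on each slice, and joining the solutions. Their procedure takes $2NK$ steps, with $K$ chosen empirically and growing with $x$. Since then the model has been solved in terms of Heun functions \cite{xie,follia} and path-sum series \cite{warnock}, and treated by high-order Magnus expansions \cite{wei}.

Existing fast methods remove one large parameter at a time. Phase-function solvers \cite{agocs,bremer,chow} run in a time independent of the frequency of the solution, and the Landau--Zener--St\"uckelberg transfer matrix \cite{shev} describes a strong halfcycle in closed approximate form. For a modulated pulse both must still visit every halfcycle. Stroboscopic averaging and Floquet expansions \cite{sam,zeuch,novi} step over many cycles. They need the one-cycle propagator to vary slowly, whereas this matrix oscillates of order $x$ times along the pulse. Recent quantum algorithms for general analytic Hamiltonians are nearly linear in the total action \cite{zhao}. We know of no method whose cost is sublinear in both $N$ and $x$ when the two are comparable.

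The aim of this paper is to give such a method and to show how far the improvement can go. Theorem~\ref{thm1} bounds the cost by $\min\{N,1+x,[N(1+x)]^{1/3}\}$, up to logarithmic factors. The method isolates the one rapidly varying phase of a halfcycle, linearizes it on blocks of many halfcycles, and crosses each block by a continued-fraction recursion. Theorem~\ref{thm2} shows that the problem is PSPACE-complete when $N$ and $x$ are both given in binary. By Theorem~\ref{thm1} it is solvable in polynomial time when either is given in unary.

Several tools are adapted from earlier work. The Riccati iterations in Lemmas~\ref{slow} and~\ref{half} are forms of superadiabatic iteration \cite{berry,nenciu,dranov} and of the defect correction of Ref.~\cite{agocs}. Lemma~\ref{rot} uses the renormalization of $SU(2)$ cocycles \cite{rychlik,krik}. The division into blocks follows Hiary's exponent-$1/3$ method for the Riemann zeta function \cite{hiary}, where the objects are scalar sums and not ordered matrix products. The hardness proof starts from Barrington's construction \cite{barr,cai}. It uses a subset-sum encoding as in Ref.~\cite{bart}, a Chinese-remainder encoding in the spirit of Ref.~\cite{plaisted}, and modulus-amplifying polynomials \cite{toda}. PSPACE-hardness was known for Lipschitz differential equations whose right-hand side is given by a program \cite{kawa}, and for long-time evolution of many qubits \cite{atia}. Here there is one qubit, and the field is a polynomial times a sine.

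\section{The analytical solution for long time intervals and iterative method}

\subsection{Formulation}

With $\tau=\omega t$ and the mean energy removed, the propagator obeys
\begin{equation}
i\frac{dU}{d\tau}=\Bigl[-\frac y2\sigma_z-\Omega(\tau)\sigma_x\Bigr]U,\qquad
\Omega(\tau)=x f\Bigl(\frac{\tau}{2\pi N}\Bigr)\sin(\tau+\phi),\qquad U(0)=1,
\label{schr}
\end{equation}
for $0\le\tau\le2\pi N$ and $x,y\ge0$. The amplitudes $b_1,b_2$, the inversion $w=|b_2|^2-|b_1|^2$ and the dipole moment follow from $U$. The ratio $r=b_2/b_1$ satisfies the Riccati equation used in Ref.~\cite{psp},
\begin{equation}
ir'=(r^2-1)\Omega+yr .
\label{ric}
\end{equation}

The input consists of the integer $N$, rational numbers $x,y,\phi$, a final time $\tau_*$, a tolerance $\varepsilon$, and all coefficients of a rational polynomial $f$ with $|f|\le1$ on $[0,1]$. Let $L$ be the bit length of the input plus $\log_2(1/\varepsilon)$, and put $X=1+x$. Cost means bit operations, and $\poly$ denotes a fixed polynomial.

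Products are time ordered, with later factors on the left. The letter $C$ and the symbol $O$ denote absolute constants. For a holomorphic function we write $\bar g(z)=\overline{g(\bar z)}$. A function is \emph{available} if its value at a real point can be computed with error $2^{-p}$ at cost $\poly(L,p)$.

We use two standard facts \cite{tref}. First, a function that is holomorphic and bounded by a constant within distance $\rho$ of an interval of length $O(\rho)$ is approximated within $2^{-p}$ by Chebyshev interpolation of degree $O(p)$ on $O(1)$ subintervals. Errors in the data are amplified by $O(\log p)$. The same holds on rectangles, with $O(\log^2p)$. Second, a polynomial of degree $D$ bounded by $1$ on $[0,1]$ is bounded by a constant within distance $D^{-2}$ of $[0,1]$.

\subsection{Slowly varying factors}

Fix $\delta=10^{-3}$. A range of $m$ consecutive integers starting at $t_0$ is \emph{flat} for a polynomial $q$ if
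\begin{equation}
\sum_{j\ge1}\frac{|q^{(j)}(t_0)|}{j!}(4m)^j\le\delta|q(t_0)| .
\label{flat}
\end{equation}
Then $|q(t)-q(t_0)|\le\delta|q(t_0)|$ for complex $|t-t_0|\le4m$. For rational $q$ the condition can be tested exactly.

\begin{lemma}\label{bis}
Given at most four polynomials of degree at most $D\ge1$, repeated bisection divides $n$ consecutive integers into $O(D^2\log 2n)$ ranges, each of which is a single point or is flat for all the polynomials.
\end{lemma}

\begin{proof}
The zero polynomial always passes the test. If the roots of $q\ne0$ are at distance at least $\rho$ from $t_0$, the left side of Eq.~(\ref{flat}) is at most $|q(t_0)|[(1+4m/\rho)^D-1]$. A range can therefore fail only within distance $O(Dm)$ of a root. So $O(D^2)$ ranges fail at each depth of the bisection.
\end{proof}

\begin{lemma}\label{slow}
Let $A:[0,n]\to SU(2)$ be holomorphic and bounded by a constant within distance $\rho$ of $[0,n]$. Then $\prod_{k=0}^{n-1}A(k)$ can be computed with error $2^{-p}$ using $(1+n/\rho)\poly(p,\log n)$ bit operations and evaluations of $A$. The evaluations need $p+O(\log(2np))$ correct bits.
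\end{lemma}

\begin{proof}
If $\rho<1$, multiply directly. Otherwise divide $[0,n]$ into $O(1+n/\rho)$ intervals of length at most $\rho$. On each, interpolate $A$ within $\eta=2^{-p}/(Cn)$ by
\[
Q(t)=c(t)-i\,\mathbf v(t)\cdot\boldsymbol\sigma ,
\]
where $c,v_1,v_2,v_3$ are real rational polynomials of degree $O(p+\log n)$. For real $t$ in the interval, $Q$ is a unitary matrix times $(c^2+|\mathbf v|^2)^{1/2}=1+O(\eta)$. Replacing $A$ by $Q$ changes the product by $O(n\eta)$.

By Lemma~\ref{bis} it suffices to treat one flat range, which we shift to start at $0$. Let $m$ be its length, and put $\mu=|\mathbf v(0)|$ and $J=\lceil C(p+\log n)\rceil$. We compute its product with error $O(m2^{-J})$.

\emph{Case $m\mu\le100J$.} On the range $c$ does not change sign, so $Q=\pm(1+E)$ with a fixed sign and $\|E\|\le3\mu+O(\eta)$. The term of order $j$ in the expansion of $\prod(1+E(k))$ has norm at most $(CJ)^j/j!$, so $O(J)$ terms suffice. Each term is a nested sum of polynomials and is found exactly by Faulhaber's formula.

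\emph{Case $m\mu>100J$.} Conjugate by a constant matrix in $SU(2)$ that turns $\mathbf v(0)$ to the third axis, and write
\[
Q=\begin{pmatrix}\kappa&-\bar\beta\\ \beta&\bar\kappa\end{pmatrix}.
\]
For $|t|\le4m$, flatness gives
\[
|\beta|,|\bar\beta|\le2\delta\mu,\qquad |\kappa-\bar\kappa|\ge\mu,\qquad |\kappa-\kappa(0)|\le2\delta,\qquad |\kappa|\le2 .
\]
For a function $r$ put $r^+(t)=r(t+1)$, $\lambda=\kappa-\bar\beta r$ and
\[
\Phi(r)=\frac{\beta+\bar\beta rr^+-\kappa(r^+-r)}{\kappa-\bar\kappa}.
\]
Multiplying out shows that
\begin{equation}
Q\binom1r=\lambda\binom1{r^+}+\binom0{(\kappa-\bar\kappa)(\Phi(r)-r)} .
\label{dric}
\end{equation}

Let $d=m/J$, so that $d>50$ and $d\mu>100$. Let $\mathcal D_j$ be the disc $|t|\le4m-jd$. Cauchy's estimate gives $\sup_{\mathcal D_{j+1}}|r^+-r|\le(2/d)\sup_{\mathcal D_j}|r|$. Hence $\Phi$ maps functions bounded by $1/10$ on $\mathcal D_j$ to functions bounded by $1/20$ on $\mathcal D_{j+1}$, with Lipschitz constant below $1/2$.

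Start from $r_0=0$. Let $r_{j+1}$ be the Taylor polynomial of $\Phi(r_j)$ of degree $O(J^2)$, with rounded coefficients. The radii of $\mathcal D_{2j+2}$ and $\mathcal D_{2j+1}$ have ratio at most $1-1/(4J)$, so we can ensure $|r_{j+1}-\Phi(r_j)|\le2^{-J}/20$ on $\mathcal D_{2j+2}$. The successive differences then obey $e_j\le e_{j-1}/2+2^{-J}$. Thus $r=r_{J-1}$ satisfies $\Phi(r)-r=O(2^{-J})$ for $|t|\le2m$.

Put $G=\bigl(\begin{smallmatrix}1&-\bar r\\ r&1\end{smallmatrix}\bigr)$. For real $t$ this is a unitary matrix times a number in $[1,1.01]$, and Eq.~(\ref{dric}) gives
\[
G(k+1)^{-1}Q(k)G(k)=\operatorname{diag}(\lambda(k),\bar\lambda(k))+O(2^{-J}).
\]
The left sides telescope, and their partial products have norm at most $2$. Therefore
\[
\prod_{k<m}Q(k)=G(m)\operatorname{diag}\Bigl(\prod_{k<m}\lambda(k),\prod_{k<m}\bar\lambda(k)\Bigr)G(0)^{-1}+O(m2^{-J}).
\]
Finally $|\lambda/\kappa(0)-1|<1/10$ for $|t|\le2m$. So $O(J)$ Taylor terms represent $\log(\lambda/\kappa(0))$ on the range, and Faulhaber's formula sums them.

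In both cases there are polynomially many operations on polynomials of polynomial degree and bit size. The initial conjugation need only be carried out to $\poly(J)$ bits.
\end{proof}

One consequence concerns a time interval of length at most $\pi$. Suppose a traceless Hamiltonian $h(u)$ is available and is holomorphic, with norm at most $\Lambda$, within distance $1/\nu$ of this interval, where $\nu\ge1$. Freeze it on $n\ge C2^p(1+\Lambda)\nu$ equal slices, as in Ref.~\cite{psp}. This causes an error at most $2^{-p}$. The slice propagator, as a function of the slice index, satisfies Lemma~\ref{slow} with $n/\rho=O(\nu)$. For $\nu$ and $\log\Lambda$ polynomial in $L$ we conclude:
\begin{equation}
\text{the propagator over at most one halfcycle is available.}
\label{avail}
\end{equation}

\subsection{One halfcycle}

Let $\tau_0$ be the first zero of the carrier, and let $S\le2N$ be the number of complete halfcycles between $\tau_0$ and $\tau_*$. In the $k$th of them,
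\[
\Omega(\tau_0+\pi k+u)=(-1)^k a(k+u/\pi)\sin u,\qquad a(s)=\pm xf\Bigl(\frac{\tau_0+\pi s}{2\pi N}\Bigr).
\]
We round the coefficients of $a$ to rationals so that $a$ changes by at most $\varepsilon/(100N)$ on $[0,S]$. This changes $U$ by less than $\varepsilon/10$.

For any $s$, let $M(s)$ be the propagator from $u=0$ to $u=\pi$ of
\[
h(u,s)=-\frac y2\sigma_z-\Omega(u,s)\sigma_x,\qquad \Omega(u,s)=a(s+u/\pi)\sin u .
\]
The $k$th halfcycle has propagator $\sigma_z^kM(k)\sigma_z^k$, so the $S$ halfcycles together give
\begin{equation}
(-i\sigma_z)^S\prod_{k=0}^{S-1}T(k),\qquad T(s)=i\sigma_zM(s)\in SU(2).
\label{prodT}
\end{equation}
The next lemma shows that all the rapid dependence of $T$ on $s$ lies in a single phase.

\begin{lemma}\label{half}
Let a range of length $m\ge2$ starting at $s_0$ be flat for $a$. Put $a_0=|a(s_0)|$, and let $\mathcal D$ be the disc $|s-s_0|\le2m$.

(i) On $\mathcal D$, $T$ is holomorphic and $\|T(s)\|\le\exp(Ca_0|\Im s|/m)$.

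(ii) Let $1\le J=O(L)$ and $a_0\ge10^9J$. There are holomorphic functions $V_1,V_2,\theta$ on $\mathcal D$, available for real $s$, such that for real $s$ we have $V_1,V_2\in SU(2)$, $\theta\in\mathbb R$ and
\begin{equation}
\bigl\|T(s)-V_2(s)e^{i\theta(s)\sigma_z}V_1(s)\bigr\|\le C(X+y)2^{-J}.
\label{fact}
\end{equation}
On $\mathcal D$ they satisfy
\begin{equation}
\|V_{1,2}(s)\|\le\exp(CJ|\Im s|/m),\qquad |\theta''(s)|\le Ca_0/m^2 .
\label{bounds}
\end{equation}
\end{lemma}

\begin{proof}
Conjugating by $\sigma_z$ if necessary, we may assume $a(s_0)=a_0$. For real $u$ and $s\in\mathcal D$, Cauchy's estimate gives
\begin{equation}
\|h(u,s)-h(u,\Re s)\|\le Ca_0\sin u\,|\Im s|/m .
\label{imag}
\end{equation}
Since $h(u,\Re s)$ is Hermitian, Gronwall's inequality proves (i).

For (ii) put $u_*=(10^7J/a_0)^{1/2}\le1/10$. Let $P_1(s)$ and $P_2(s)$ be the propagators over $[0,u_*]$ and $[\pi-u_*,\pi]$. They are available by (\ref{avail}). By Eq.~(\ref{imag}) their norms are at most $\exp(Ca_0u_*^2|\Im s|/m)$, which is a bound of the form (\ref{bounds}).

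Now let $u_*\le u\le\pi-u_*$ and $\ell=\min(u,\pi-u)$. For $|z-u|\le\delta\ell$ and $|s-s_0|\le3m$, the value $\Omega(z,s)$ is within relative error $4\delta$ of the positive number $a_0\sin u$. Hence
\[
E=(y^2/4+\Omega^2)^{1/2},\qquad r_0=\frac{\Omega}{E+y/2}
\]
are holomorphic there. Moreover $|E|\ge\frac12a_0\sin u$, $|\Omega/E|\le1.1$, and $r_0$ is within $0.02$ of a point of $[0,1]$. For $r=r_0+\varrho$, the residual of Eq.~(\ref{ric}) is
\[
ir'-(r^2-1)\Omega-yr=2E\,[\Psi(\varrho)-\varrho],\qquad
\Psi(\varrho)=\frac{ir_0'+i\varrho'-\Omega\varrho^2}{2E},
\]
where primes denote $\partial_z$.

Define $\varrho_0=0$ and $\varrho_{j+1}=\Psi(\varrho_j)$. These are differential expressions in $\Omega$, so they do not depend on the disc used to estimate them. Shrink the disc around $u$ by $d=\delta\ell/(2J+2)$ at each step. Since $a_0\ell^2\ge10^7J$, we have $|E|d\ge100$. By Cauchy's estimate, $\Psi$ preserves the bound $|\varrho|\le1/10$ and has Lipschitz constant below $1/2$ from each disc to the next. So $r=r_0+\varrho_J$ is bounded for $|z-u|\le\delta\ell/2$, and its residual is $O((X+y)2^{-J})$.

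Put
\[
G(u,s)=\frac1{\sqrt{1+r\bar r}}\begin{pmatrix}1&-\bar r\\ r&1\end{pmatrix},\qquad
\theta(s)=\int_{u_*}^{\pi-u_*}\Bigl(\frac y2+\Omega\,\frac{r+\bar r}2\Bigr)du .
\]
For real $s$, let $g$ be the first column of $G$. Direct substitution shows that $ig'-hg$ equals a scalar multiple of $g$ plus a term bounded by the residual. The real part of the scalar is $y/2+\Omega\Re r$. Its imaginary part is bounded by the residual, because $\langle g,ig'-hg\rangle$ is real when $|g|=1$. By Duhamel's formula, the propagator over $[u_*,\pi-u_*]$ is therefore
\[
G(\pi-u_*,s)\,e^{i\theta(s)\sigma_z}\,G(u_*,s)^{-1}+O((X+y)2^{-J}).
\]
This gives Eq.~(\ref{fact}) with $V_1=G(u_*,s)^{-1}P_1$ and $V_2=i\sigma_zP_2G(\pi-u_*,s)$.

For $|s-s_0|\le3m$ we have $\Re(1+r\bar r)\ge1/2$, so $G^{\pm1}$ are holomorphic and bounded there. They are unitary for real $s$, and thus $\|G^{\pm1}\|\le1+C|\Im s|/m$ on $\mathcal D$. On the larger disc $\theta$ differs from the constant $y(\pi-2u_*)/2$ by $O(a_0)$. This proves Eq.~(\ref{bounds}).

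It remains to evaluate $r$ and $\theta$. The value of $r$ at a real point follows from $O(J)$ Taylor coefficients of $\Omega$ by $J$ steps of truncated power-series arithmetic. In the variable $(z-u)/\ell$ all coefficients, including those of the reciprocals needed, are at most $2^{O(L)}$. Each step amplifies rounding errors by at most $2^{O(L)}$, so $\poly(L,p)$ bits suffice. For $\theta$, divide the integral into $O(L)$ intervals whose lengths are proportional to their distance from $\{0,\pi\}$, and integrate the Chebyshev interpolant on each.
\end{proof}

\subsection{A block of halfcycles with a linear phase}

\begin{lemma}\label{rot}
Let $B\ge1$ be an integer and $\alpha$ a rational number, both of $O(L)$ bits. Let $A(\vartheta,t)$ be available, $1$-periodic in $\vartheta$, and $SU(2)$-valued for real $\vartheta$ and $t\in[0,6B]$. Suppose it is holomorphic for all $\vartheta$ and for $t$ within distance $B$ of $[0,6B]$, with
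\begin{equation}
\|A(\vartheta,t)\|\le\exp\bigl(2\pi|\Im\vartheta|+1/B\bigr).
\label{hyp}
\end{equation}
Then $\prod_{k=0}^{B-1}A(k\alpha,k)$ can be computed with error $2^{-p}$ at cost $\poly(L,p)$.
\end{lemma}

\begin{proof}
Put $W_q(\vartheta,t)=\prod_{k<q}A(\vartheta+k\alpha,t+k)$. For $q\le B$, Eq.~(\ref{hyp}) gives $\|W_q\|\le e^{2\pi+1}$ whenever $|\Im\vartheta|\le1/q$ and $t$ is within distance $B$ of $[0,5B]$. So $W_q$ has a short polynomial description on a $\vartheta$-interval of length $O(1/q)$. We show that only such intervals are needed.

Let $q_0=1,q_1,\dots,q_I$ be the continued-fraction denominators of $\alpha$ that do not exceed $B$. With $q_{-1}=0$ they satisfy $q_{j+1}=n_jq_j+q_{j-1}$. Also $q_j\alpha\equiv\Delta_j\pmod1$, where $|\Delta_j|\le1/q_{j+1}$ for $j<I$ and $|\Delta_I|\le1/B$. Define
\[
\mathcal R_j=\Bigl\{(\vartheta,t):\ |\vartheta|\le\sum_{i=j}^I\frac1{q_i},\quad 0\le t\le B+\sum_{i=j+1}^Iq_i\Bigr\}.
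\]
Since $q_{i+2}\ge2q_i$, we have $I=O(\log 2B)$ and $\mathcal R_j\subset[-4/q_j,4/q_j]\times[0,5B]$. Thus $W_{q_j}$ is represented on $\mathcal R_j$, to $p'$ bits, by a table of $O(p'^2)$ values at Chebyshev nodes.

The table for $W_{q_0}=A$ is computed directly. The later ones come from the recurrence
\begin{equation}
W_{q_{j+1}}(\vartheta,t)=W_{q_{j-1}}(\vartheta+n_j\Delta_j,\,t+n_jq_j)\prod_{k<n_j}W_{q_j}(\vartheta+k\Delta_j,\,t+kq_j),
\label{rec}
\end{equation}
with $W_0=1$. We have $n_j|\Delta_j|\le1/q_j$ and $n_jq_j\le q_{j+1}\le B$. So for $(\vartheta,t)\in\mathcal R_{j+1}$ and real $k\in[0,n_j]$, all arguments on the right lie in $\mathcal R_j\subset\mathcal R_{j-1}$. The same inequalities show that the factor in the product is holomorphic and bounded for $k$ within distance $n_j$ of $[0,n_j]$. Lemma~\ref{slow} therefore evaluates the product at polynomial cost, however large $n_j$ is, reading its factors from the table of level $j$.

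Finally expand $B=\sum_jn_j'q_j$ greedily, starting from $q_I$. Then $n_j'q_j\le B$ and $n_j'|\Delta_j|\le1/q_j$. Hence $W_B(0,0)$ is a product of $n_I'$ factors $W_{q_I}$, followed by $n_{I-1}'$ factors $W_{q_{I-1}}$, and so on. The arguments of the factors $W_{q_j}$ lie in $\mathcal R_j$, and Lemma~\ref{slow} again evaluates each group.

Working to $p'$ bits, each level loses $O(\log(2Bp'))$ bits. There are $O(\log2B)$ levels, so $p'=O(p+\log^2B)$ suffices.
\end{proof}

\section{Quality of the iterative method}

The lemmas combine into the following guarantee.

\begin{theorem}\label{thm1}
For every input, the propagator $U(\tau_*)$ of Eq.~(\ref{schr}) can be computed with error at most $\varepsilon$ in operator norm, deterministically, using
\begin{equation}
\min\bigl\{N,\;X,\;(NX)^{1/3}\bigr\}\,\poly(L)
\label{cost}
\end{equation}
bit operations and $\poly(L)$ bits of memory.
\end{theorem}

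\begin{proof}
The incomplete halfcycles at the two ends are covered by (\ref{avail}), so it remains to compute the product (\ref{prodT}). Lemma~\ref{bis}, applied to $a$, divides it into $\poly(L)$ ranges. Single points are again covered by (\ref{avail}). Consider a flat range of length $m$, with $2\le m\le2N$, and note that $a_0\le X$. There are three ways to treat it.

(a) Multiply the $m$ matrices $T(k)$. The cost is $m\poly(L)$.

(b) By Lemma~\ref{half}(i), $T$ is bounded within distance $m/(1+a_0)$ of the range. Lemma~\ref{slow} then gives cost $(1+a_0)\poly(L)$.

(c) Choose $J=O(L)$ so that the right side of Eq.~(\ref{fact}) is at most $\varepsilon/(100N)$. If $a_0<10^9J$, method (b) already costs $\poly(L)$. Otherwise replace $T$ by $V_2e^{i\theta\sigma_z}V_1$ and cut the range into blocks of length
\[
B=\Bigl\lfloor c\,\min\bigl\{(m/J)^{1/2},\,(m^2/X)^{1/3}\bigr\}\Bigr\rfloor ,
\]
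where $c$ is a small absolute constant. A shorter last block is treated in the same way, with its own length in place of $B$. If $B=0$, then $m=O(J+(mX)^{1/3})$ and we use (a).

For a block starting at $s_1$, take a rational $\alpha$ within $c/B^2$ of $[\theta(s_1+1)-\theta(s_1)]/2\pi$, and put
\[
\chi(t)=\theta(s_1+t)-2\pi\alpha t,\qquad
A(\vartheta,t)=V_2(s_1+t)\,e^{i[2\pi\vartheta+\chi(t)]\sigma_z}\,V_1(s_1+t).
\]
The block's product is $\prod_{k<B}A(k\alpha,k)$. For $|t|\le7B$ we have $s_1+t\in\mathcal D$, and Eq.~(\ref{bounds}) gives $|\chi'(t)|\le CXB/m^2+2\pi c/B^2$. Since $\chi$ is real on the real axis, for $t$ within distance $B$ of $[0,6B]$ we get
\[
\log\|A(\vartheta,t)\|\le2\pi|\Im\vartheta|+\frac{CJB}m+\frac{CXB^2}{m^2}+\frac{2\pi c}B\le2\pi|\Im\vartheta|+\frac1B
\]
when $c$ is small enough. By Lemma~\ref{rot} each block costs $\poly(L)$. The whole range therefore costs $[m^{1/2}+(mX)^{1/3}]\poly(L)$.

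If $X^2\ge m$, then $m^{1/2}\le(mX)^{1/3}$. If $X^2<m$, then $X$ is the smallest of $m$, $X$ and $(mX)^{1/3}$. So the cheapest of (a), (b), (c) costs $\min\{m,X,(mX)^{1/3}\}\poly(L)$, and summing over the ranges gives Eq.~(\ref{cost}).

There are $O(N)$ computed factors, each approximating a unitary matrix. Computing each with error $\varepsilon/(CN)$ keeps the total error below $\varepsilon$. The factors are produced and multiplied one after another, which gives the memory bound.
\end{proof}

The theorem also covers any fixed envelope that is analytic near $[0,1]$ and available, such as a truncated Gaussian or hyperbolic secant. Changing $f$ by $\eta$ changes $U$ by at most $2\pi Nx\eta$, so $f$ may be replaced by an interpolant of degree $O(\log(2NX/\varepsilon))$. Zeros of the envelope are allowed. The level separation and the carrier-envelope phase enter the cost only through their bit lengths.

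Up to the factor $\poly(L)$, the cost is $X$ for $X\le N^{1/2}$, it is $(NX)^{1/3}$ for $N^{1/2}\le X\le N^2$, and it is $N$ for $X\ge N^2$. The outer regimes correspond to the Floquet and Landau--Zener pictures, here with a proved error and without their usual validity conditions. Inside the middle regime the cost is lower than both $N$ and $X$ by a power. In every regime the factor $K$ in the $2NK$ steps of Ref.~\cite{psp} is replaced by logarithms.

\section{Envelope effects and computational hardness}

We now ask whether the first factor in Eq.~(\ref{cost}) could be removed altogether. The obstacle is that a slight modulation of a strong field controls the phase of each level crossing. We show that this control is enough to carry out any polynomial-space computation.

\begin{theorem}\label{thm2}
Let $\phi=0$ and $b_1(0)=1$. Given $N,x,y$ in binary and the polynomial $f$, with the promise that $|w(2\pi N)|\ge0.9$, it is PSPACE-complete to decide the sign of $w(2\pi N)$.
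\end{theorem}

Membership in PSPACE follows from the memory bound in Theorem~\ref{thm1}. For hardness we convert a closed quantified Boolean formula into a pulse in polynomial time. In this section ``polynomial'' refers to the length of the formula, and auxiliary symbols are defined afresh. We write
\[
e(z)=e^{2\pi iz},\qquad \Sigma[c]=(\Re c)\,\sigma_z+(\Im c)\,\sigma_y .
\]
We use the following bound from Lemma~1 of Ref.~\cite{burg}. If bounded, integrable Hermitian $h_1,h_2$ generate $U_1,U_2$ on a common interval, then
\begin{equation}
\|U_1-U_2\|\le\sup_t\Bigl\|\int^t(h_1-h_2)\Bigr\|\,\Bigl(1+\int\|h_1\|+\int\|h_2\|\Bigr),
\label{avg}
\end{equation}
where the primitive starts at the left endpoint.

\subsection{From a formula to a word of rotations}

Take the icosahedron whose vertices are the cyclic permutations of $(0,\pm1,\pm\varphi)$, with $\varphi$ the golden ratio. Its rotation group is $A_5$ and contains the rotation $R_x$ by $\pi$ about the first axis. Choose $\psi_0,\psi_1$ so that $(0,\sin2\pi\psi_j,\cos2\pi\psi_j)$ point to the vertices $(0,\pm1,\varphi)$. The matrices
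\[
\exp\Bigl(\frac{i\pi}5\Sigma[e(\psi_j)]\Bigr),\qquad j=0,1,
\]
induce rotations $R_0,R_1$ of order five about these vertices. They generate $A_5$, because no proper subgroup contains two subgroups of order five.

We recall the construction of Refs.~\cite{barr,cai}. After dummy variables are added to make the quantifiers alternate, the formula is a complete binary NAND tree of polynomial depth, whose leaves can be evaluated in polynomial time. To each node $\Phi$ and each $\gamma\in A_5$ assign a word $v(\Phi,\gamma)$ whose product is $\gamma$ if $\Phi$ is true and $1$ otherwise. At a leaf this is one letter. Every element of $A_5$ is a commutator, so at a node $\mathrm{NAND}(\Phi_0,\Phi_1)$ we can choose $\alpha\beta\alpha^{-1}\beta^{-1}=\gamma^{-1}$ and take
\[
v(\Phi_0,\alpha)\,v(\Phi_1,\beta)\,v(\Phi_0,\alpha^{-1})\,v(\Phi_1,\beta^{-1})\,\gamma .
\]
Pad the last letter with identities to make five blocks of equal length. Any letter can then be found in polynomial time from the base-five digits of its position. Finally replace each letter by a word of fixed length in $1,R_0,R_1$, and pad again.

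We obtain $Q=2^q$, with $q$ polynomial, and a polynomial-time function $j\mapsto g_j\in\{1,R_0,R_1\}$ such that
\begin{equation}
g_{Q-1}\cdots g_0=\begin{cases}R_x&\text{if the formula is true,}\\ 1&\text{otherwise.}\end{cases}
\label{word}
\end{equation}

Next build a NAND circuit that reads the bits of $j$ and has two outputs. One says whether $g_j\ne1$, and the other gives the index of the generator. Introduce a binary variable for each wire and a binary slack variable $s$ for each gate. The relation $o=\mathrm{NAND}(u,v)$ holds exactly when $u+v+2o-s-2=0$ for some $s$, which is then unique. Add the equation stating that the first output is $1$.

Let $b\in\{0,1\}^n$ list all the variables, with $b_1$ the second output. Let $e_i(b)\in[-3,3]$ be the left sides of the equations, and let $j(b)$ be the number written on the input wires. The function
\[
\ell(b)=j(b)+Q\sum_{i\ge0}7^ie_i(b)=a_0+\sum_{i=1}^na_ib_i
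\]
is affine with integer coefficients. It lies in $[0,Q)$ exactly when all $e_i(b)$ vanish. So for $0\le j<Q$ the equation $\ell(b)=j$ has no solution if $g_j=1$. Otherwise it has exactly one, and then $g_j=R_{b_1}$.

\subsection{A slow Hamiltonian that executes the word}

Let $\Delta$ be a power of two, and put $D=\Delta^4=2^d$ and $\Gamma=\Delta^6$. The function
\[
\mathcal F(t)=\prod_{k<d}\cos^2(\pi2^kt)=\Bigl(\frac{\sin\pi Dt}{D\sin\pi t}\Bigr)^2=\frac1D\sum_{|k|<D}\Bigl(1-\frac{|k|}D\Bigr)e(kt)
\]
is a multiple of the Fej\'er kernel and has narrow peaks at the integers. On $-\frac12\le t\le Q-\frac12$ define $h(t)=-g\Sigma[c(t)]$, where $g=\frac\pi52^nD$ and
\[
c(t)=2^{-n}\mathcal F(t)\sum_{b\in\{0,1\}^n}e\bigl(\Gamma[t\ell(b)-t^2/2]+\psi_{b_1}\bigr).
\]
The chirp brings the terms with $\ell(b)=j$ into resonance at the peak $t=j$. Indeed, for $t=j+u$ with $|u|\le\frac12$, and since $\Gamma$ is even,
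\[
gc(t)=\frac\pi5D\mathcal F(u)\,e(-\Gamma u^2/2)\sum_be\bigl(\Gamma u[\ell(b)-j]+\psi_{b_1}\bigr).
\]

As $\mathcal F(u)\le(2Du)^{-2}$, dropping the factor $e(-\Gamma u^2/2)$ changes the propagator over this window by at most
\[
2^n\int D\mathcal F(u)\min(2,\pi\Gamma u^2)\,du=O(2^n\Gamma^{1/2}/D)=O(2^n/\Delta).
\]
By the Fourier series of $\mathcal F$, the primitive of each remaining term with $\ell(b)\ne j$ is $O(D/\Gamma)$. By Eq.~(\ref{avg}), dropping all these terms costs $O(4^n/\Delta^2)$. What is left is zero if $g_j=1$, and $-\frac\pi5D\mathcal F(u)\Sigma[e(\psi_{b_1})]$ otherwise. Since $\int D\mathcal F\,du=1$, its propagator induces exactly $g_j$.

With $\Delta\ge CQ2^n$, the propagator of $h$ is thus within $10^{-3}$ of a matrix that induces the rotation (\ref{word}).

The sum over $b$ factorizes, and $\cos^2\pi z=\frac14(1+e(z))(1+e(-z))$. Hence
\begin{equation}
c(t)=e(F_0(t))\prod_{i=1}^m\frac{1+e(F_i(t))}2,\qquad m=n+2d .
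\label{riesz}
\end{equation}
Here $F_0=\Gamma(a_0t-t^2/2)+\psi_0$. The other $F_i$ are the linear functions $\Gamma a_it$, with $\psi_1-\psi_0$ added for $i=1$, and $\pm2^kt$. Each $F_i$, including $F_0$, changes by an integer between the two ends of the interval. Let $\Lambda\ge1$ bound $\sum_i|F_i'|$ on the interval.

\subsection{Kicks with a polynomial phase}

Let $p_1,\dots,p_m$ be the first $m$ primes greater than $3$, and let $\Pi$ be their product. Let $W$ be $4\Pi$ times a large power of two, fixed at the end. Put $2N=QW$ and $t_k=-\frac12+k/W$. Define
\[
\Phi_{i,0}=F_i(t),\qquad \Phi_{i,1}=0,\qquad \Phi_{i,r}=\frac r{p_i-2}\quad(2\le r<p_i),
\]
\[
\zeta(k,t)=F_0(t)+\frac12\binom k3+\sum_{i=1}^m\Phi_{i,\,k\bmod p_i}(t),\qquad z(k,t)=e\bigl((-1)^k\zeta(k,t)\bigr).
\]

Average $z(k,t)$ over $k$ modulo $4\Pi$ at fixed $t$. By the Chinese remainder theorem, the residues modulo $4,p_1,\dots,p_m$ are independent. The number $\binom k3$ is odd exactly when $k\equiv3\pmod4$, so the odd values of $k$ cancel. For each $i$ the residues $r\ge2$ also cancel, as they give a full set of roots of unity. By Eq.~(\ref{riesz}) the average is $2^{m-1}c(t)/\Pi$.

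Put $G=g\Pi/2^{m-1}$ and $\lambda=G/W$. The product
\begin{equation}
\prod_{k=0}^{2N-1}\exp\bigl(i\lambda\Sigma[z(k,t_k)]\bigr)
\label{kicks}
\end{equation}
is the propagator of the Hamiltonian equal to $-G\Sigma[z(k,t_k)]$ on $[t_k,t_{k+1})$. Freezing $t$ on each period of $4\Pi$ steps shows that the primitive of its difference from $h$ is $O(GQ\Lambda\Pi/W)$. By Eq.~(\ref{avg}), the product (\ref{kicks}) differs from the propagator of $h$ by
\begin{equation}
O(G^2Q^2\Lambda\Pi/W).
\label{err1}
\end{equation}

We now realize $\zeta(k,t_k)$ modulo $1$ by a single polynomial in $k$. By Fermat's theorem, the integer polynomial
\[
\chi_{i,r}(k)=\bigl[1-(k-r)^{\nu(p_i-1)}\bigr]^\nu
\]
is congruent modulo $p_i^\nu$ to $1$ if $k\equiv r\pmod{p_i}$, and to $0$ otherwise. The function $\Phi_{i,r}(t_k)$ is linear in $k$. Round its two coefficients to multiples of $p_i^{-\nu}$ and call the result $\tilde\Phi_{i,r}(k)$. Let $\tilde F_0$ be $F_0$ with $\psi_0$ rounded within $5^{-\nu}$. Then the rational polynomial
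\[
P(k)=\frac18+\tilde F_0(t_k)+\frac12\binom k3+\sum_{i,r}\chi_{i,r}(k)\,\tilde\Phi_{i,r}(k)
\]
satisfies, for integers $0\le k\le2N$,
\[
P(k)-\tfrac18\equiv\zeta(k,t_k)+O(mN5^{-\nu})\pmod1 .
\]

Choose $\nu=\lceil C\log(mNGQ)\rceil$. Replacing $z(k,t_k)$ in (\ref{kicks}) by
\[
z_k=e\bigl((-1)^k[P(k)-\tfrac18]\bigr)
\]
then costs at most $10^{-3}$. Since $4\Pi$ divides $2N$, the difference $P(2N)-P(0)$ is within $10^{-4}$ of an integer. The degree and the bit size of $P$ are polynomial in the length of the formula and in $\log W$.

\subsection{The pulse}

For a large integer $Y$, which we take to be a power of four, put
\[
p(\tau)=\pi[Y+P(\tau/\pi)],\qquad a=p+p'',\qquad F=-p\cos\tau+p'\sin\tau ,
\]
so that $F'=a\sin\tau$. Let $Y_0\ge1$ be a bound for $|a-\pi Y|$ and $|a'|$ on $[0,2\pi N]$, obtained from the coefficients of $P$. It does not depend on $Y$, and we require $Y\ge CY_0^2$. The pulse is
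\[
x=4Y,\qquad f(s)=\frac{a(2\pi Ns)}{x},\qquad y=2\lambda\sqrt Y .
\]
Then $0<f<1$ on $[0,1]$, and $\Omega=F'$. Write $U(\tau)=e^{iF(\tau)\sigma_x}U_I(\tau)e^{-iF(0)\sigma_x}$. The Hamiltonian of $U_I$ is
\[
h_I=-\frac y2\,\Sigma[e^{-2iF}] .
\]

Consider the halfcycle $\tau=\pi k+u$, $|u|\le\pi/2$. There $|F'|\ge Y|u|$ and $|F''|\le CY$. One integration by parts shows that the integral of $e^{-2iF}$ over any subinterval at distance $u_0$ from $u=0$ is $O(1/(Yu_0))$. Also
\[
-2F(\pi k+u)=(-1)^k\bigl[2\pi(Y+P(k))-\pi Yu^2\bigr]+O(Yu^4+Y_0u^2).
\]
Use this expansion for $|u|\le Y^{-2/5}$ and the integration by parts outside. Comparison with the Fresnel integral gives
\begin{equation}
\int_{-\pi/2}^{\pi/2}e^{-2iF(\pi k+u)}\,du=Y^{-1/2}z_k+O(Y^{-3/5}).
\label{stat}
\end{equation}

To control the higher orders, put $S(u)=\int_{-\pi/2}^uh_I$ for $u\le0$. The same estimate gives $\|S(u)\|\le Cy\min(Y^{-1/2},1/(Y|u|))$. Therefore
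\[
\|S(0)\|=O(\lambda),\qquad \int_{-\pi/2}^0\|S\|\,\|h_I\|\,du=O(\lambda^2\log Y).
\]
The propagator $V(u)$ from $-\pi/2$ satisfies $V=1-iSV+\int Sh_IV$, by integration by parts. Hence $V(0)=1-iS(0)+O(\lambda^2\log Y)$. The interval $[0,\pi/2]$ is treated in the same way, backwards in time. With Eq.~(\ref{stat}), the propagator over the halfcycle is
\[
\exp(i\lambda\Sigma[z_k])+O(\lambda Y^{-1/10}+\lambda^2\log Y).
\]
The quarter cycles at the two ends of the pulse, and the omitted kick $k=0$, contribute $O(\lambda+\lambda^2\log Y)$. Since $2N\lambda=GQ$, the matrix $U_I(2\pi N)$ differs from $\prod_k\exp(i\lambda\Sigma[z_k])$ by
\begin{equation}
O\bigl(GQ\,Y^{-1/10}+G^2Q\,(\log Y)/W\bigr).
\label{err2}
\end{equation}

We now fix the parameters. The numbers $G,Q,\Lambda,\Pi$ have polynomial bit size and do not depend on $W$. Take $Y$ to be the least power of four above $C\max\{Y_0^2,(GQ)^{10}\}$, with $C$ large. Then $\log Y$ is polynomial in the length of the formula and in $\log W$. So some $W$ of polynomial bit size makes both (\ref{err1}) and (\ref{err2}) smaller than $10^{-3}$. Round $y$ and the coefficients of $f$ to rationals. Polynomially many bits keep the resulting change in $U$ below $10^{-3}$.

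Finally, $F(0)=-\pi(Y+P(0))$ and $F(2\pi N)=-\pi(Y+P(2N))$ agree modulo $\pi$ to within $10^{-3}$. The two outer factors in $U(2\pi N)$ are therefore almost inverse rotations about the first axis. Such rotations commute with both $1$ and $R_x$. So $U(2\pi N)$ is within $10^{-2}$ of a matrix that induces the rotation (\ref{word}). The rotation $R_x$ exchanges the two levels. Thus $w(2\pi N)>0.9$ if the formula is true and $w(2\pi N)<-0.9$ if it is false. This proves Theorem~\ref{thm2}. \qed

\section{Summary}

We have given an iterative method for a two-level system in a pulse of any strength, duration and level separation, with a proved error bound. Up to logarithmic factors its cost is $\min\{N,1+x,[N(1+x)]^{1/3}\}$. The gain comes from crossing many halfcycles at once, by the recurrence (\ref{rec}), even when the one-cycle propagator changes completely from one cycle to the next. Either of the two large parameters can be handled alone at polylogarithmic cost. Both together cannot, for general polynomial envelopes, unless $\mathrm P=\mathrm{PSPACE}$. The same conclusion holds for quantum algorithms unless $\mathrm{BQP}=\mathrm{PSPACE}$.

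The results have limits. They are asymptotic: the constants and the degree of $\poly(L)$ are large and have not been optimized, and no numerical tests are reported. Theorem~\ref{thm1} gives the state at a chosen time, and hence the inversion and dipole moment there, but not the emission spectrum. Theorem~\ref{thm2} uses envelopes of growing degree. It does not show that the exponent $1/3$ is optimal, and it leaves open whether a fixed shape such as a Gaussian can be treated faster.

\end{document}
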